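# None, One, or Infinitely Many: Local Charges of Bosonic Chains with Finite-Range Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the translation-invariant local charges of bosonic chains with an arbitrary polynomial on-site term and an arbitrary finite-range quadratic coupling whose outermost bond is nondegenerate. The number of independent nontrivial charges is always zero, one, or infinite, and we list every model for which it is infinite. This extends the classification of Yamaguchi and Shiraishi, which treats symmetric nearest-neighbor hopping. A new type appears already for nearest neighbors: it has no 3-local charge, yet it has a $k$-local charge for every $k\ge4$. The Grabowski–Mathieu test can therefore also reject a chain with infinitely many charges. Every type is realized by a Hermitian Hamiltonian, which answers a question left open in that work. At longer range we find three new families of cubic models with infinitely many charges.

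## I. Introduction

Local charges give a way to recognize integrability without solving a model. Grabowski and Mathieu proposed to test a nearest-neighbor chain by searching for a 3-local charge [1], expecting that a chain has charges of every range or of none. Direct analysis of the commutation condition [2] has confirmed this for several classes of spin chains [3]. Conservation of the boost-generated 3-local charge is now known to imply an infinite hierarchy [4] and the Yang–Baxter equation [5].

Bosons behave differently. Yamaguchi and Shiraishi classified chains with symmetric nearest-neighbor hopping and a general on-site term [6]. They found models with only a 3-local charge, and models lacking only the 4-local one. Their counterexamples are non-Hermitian, and they asked whether Hermitian ones exist. In their class, moreover, the absence of a 3-local charge still implies nonintegrability. Iwasaki and Katsura then expressed several of these charges through the divisibility of trigonometric polynomials, and constructed a hierarchy for a cubic term with asymmetric nearest-neighbor hopping [7]. They left open the most general admissible hopping and the treatment of anomalous quadratic terms.

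Here we give the classification for hopping and pairing of any finite range. A nontrivial charge forces the Hamiltonian to be linear in one canonical variable. Its charges are then governed by a plane algebraic curve, which we analyze completely.

Several tools come from elsewhere. Working downward in range follows Ref. [2]. The linearized equation and the symbolic notation belong to the symmetry approach to classical lattices [8,9]. The divisibility condition is that of Ref. [7], and is a lattice form of the degeneracy condition of Zakharov and Schulman [10]. Triangular systems with finitely many symmetries are known among partial differential equations [11].

Section II states the result. Section III reduces the problem to triangular models, Sec. IV describes their charges, and Sec. V completes the classification. Section VI discusses consequences and limitations.

## II. Setup and main result

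We consider

$$H=\sum_i\Big(\sum_{r=1}^R h^{(r)}_{i,i+r}+g_i\Big).\tag{1}$$

Here $h^{(r)}_{i,j}$ is any complex linear combination of $b_i^\dagger b_j$, $b_ib_j^\dagger$, $b_i^\dagger b_j^\dagger$ and $b_ib_j$, and $g$ is any polynomial of degree $n$ in $b^\dagger$ and $b$. We assume that the $2\times2$ coefficient matrix of $h^{(R)}$ is invertible. For pure hopping, this says that the longest hop occurs in both directions.

**Definition.** A *charge* is a sum $Q$ of the translates of a local polynomial density, with $[H,Q]=0$. It is *$k$-local* if $k$ is the least length of an interval supporting such a density. It is *trivial* if $k\le R+1$. We write $\mathcal N(H)$ for the dimension of the space of charges modulo trivial ones.

We work on the infinite chain. The $k$-local charges are the same on every ring of at least $2(k+R)$ sites. If $n\le2$, then $\sum_i(b_i^\dagger b_{i+r}-b_ib^\dagger_{i+r})$ is a charge for every $r$, so we assume $n\ge3$.

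A *canonical pair* $(z,w)$ consists of two complex affine combinations of $b^\dagger$ and $b$ with $[w,z]=1$. Changing the pair on all sites preserves $k$-locality. We call $H$ *triangular* if, for some pair and up to a constant,

$$H=\sum_i\Big[w_i\Big(\sum_{|r|\le R}t_rz_{i+r}+\nu\Big)+\frac12\sum_{|r|\le R}d_rz_iz_{i+r}+V(z_i)\Big],\tag{2}$$

where $d_{-r}=d_r$ and $V(z)=V_1z+V_3z^3+\dots+V_nz^n$. Nondegeneracy then means $t_Rt_{-R}\ne0$. Put

$$\epsilon(x)=\sum_r t_rx^r,\qquad d(x)=\sum_r d_rx^r,\qquad \mu=t_0.$$

We call $\epsilon$ *odd* if $\epsilon(1/x)=-\epsilon(x)$. We also define

$$\tilde\nu=\nu-\frac{\epsilon(1)V_3}{4V_4}\quad(n=4),\qquad \tilde\nu=\nu-\frac{\epsilon(1)d(x_0)}{6V_3}\quad(n=3).\tag{3}$$

The second formula is used only for $R=1$ and $t_1\ne-t_{-1}$, and $x_0$ is a root of $\epsilon(x)+\epsilon(1/x)$. The top-degree part of $g$ fixes $z$ up to scale and shift. Neither $\epsilon$ nor the vanishing of $\tilde\nu$ depends on the remaining freedom in $(z,w)$.

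**Main Theorem.** *Let $H$ be as in Eq. (1), with $n\ge3$.*

*(i) $\mathcal N(H)$ is $0$, $1$, or $\infty$. It is $0$ unless $H$ is triangular and either $\epsilon$ is odd or $H$ appears in Table I.*

*(ii) A triangular $H$ has $\mathcal N(H)=\infty$ if and only if $\epsilon$ is odd, or $H$ appears in Table I and satisfies the last column.*

*(iii) The other models in Table I have $\mathcal N(H)=1$ if $n=4$, or if $V=V_3z^3$ and $d=\nu=0$. In the remaining cubic cases, $\mathcal N(H)=1$ exactly when the finite linear system (12) has a solution with $\deg f=2R$.*

*(iv) For $R=1$, each Hamiltonian has one of the five types in Table II.*

**Table I.** A model appears here if $\epsilon(x)$ is a nonzero multiple of $\hat\epsilon(x^\sigma/\rho)$ for some integer $\sigma\ge1$ and some $\rho\neq0$. We set $c=\rho^{-3}$ and $r=R/\sigma$. In this table $\mu$ is the constant term of $\hat\epsilon$.

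| Family | $n$ | $\hat\epsilon(y)$ | Constraints | Infinite hierarchy |
|---|---|---|---|---|
| Q | 4 | $y\pm y^{-1}+\mu$ | $\rho=1$, $\tilde\nu=0$ | $\mu=0$ |
| A | 3 | $y+\mu-cy^{-1}$ | none | always |
| B | 3 | $y^r+py^{r-j}+\mu-py^{-j}-c^ry^{-r}$ | $p\ne0$, $0<j<r$, $\gcd(j,r)=1$ | $r=2$, $3\mu=(c^2-1)(1-p/c)$; or $r=3$, $c=1$, $\mu=0$ |
| C | 3 | $y^3+py^2+qy+\mu-py^{-1}-qy^{-2}-cy^{-3}$ | $pq\ne0$, $c=\pm1$ | $c=1$, $\mu=0$ |
| D | 3 | $y^r-ey^{-r}+\alpha\sum_{l=1}^{r-1}(y^l-ey^{-l})+\mu$ | $r\ge4$, $\alpha\ne0$, $e=\pm1$, $c=1$ | $e=1$, $\mu=0$ |

**Table II.** Nearest-neighbor models, with $t_\pm=t_{\pm1}$. The first applicable row gives the type. A checkmark means that a $k$-local charge exists.

| Conditions | Type | $k=3$ | $k=4$ | each $k\ge5$ |
|---|---|---|---|---|
| not triangular | N | – | – | – |
| $\epsilon$ odd | C | ✓ | ✓ | ✓ |
| $n=4$, $t_+=\pm t_-$, $\tilde\nu=0$, $\mu=0$ | C | ✓ | ✓ | ✓ |
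| $n=4$, $t_+=\pm t_-$, $\tilde\nu=0$, $\mu\ne0$ | N⁺ | ✓ | – | – |
| $n\ge4$ | N | – | – | – |
| $t_+=-t_-$, or $\tilde\nu=0$, or $t_+=t_-=\mu$ | C | ✓ | ✓ | ✓ |
| $t_+=t_-$ | C₄⁻ | ✓ | – | ✓ |
| otherwise | C₃⁻ | – | ✓ | ✓ |

For symmetric hopping, Table II reproduces the uniform-sector classification of Ref. [6], whose Type C⁻ is our C₄⁻.

### A. A new partially integrable type: C₃⁻

The chain

$$H=\sum_i\big(t_+b_ib_{i+1}^\dagger+t_-b_i^\dagger b_{i+1}+(b_i^\dagger)^3+\nu b_i\big),\qquad t_+t_-\nu\ne0,\quad t_+\ne\pm t_-,\tag{4}$$

has no 3-local charge, but has a $k$-local charge for every $k\ge4$. This type is generic among cubic triangular nearest-neighbor models.

### B. Hermitian counterexamples

Let $\hat q,\hat p$ be the quadratures, and take $(z,w)=(\hat q,\mathrm i\hat p)$. For real parameters,

$$H=\sum_i\Big(t_+\hat p_i\hat q_{i+1}+t_-\hat q_i\hat p_{i+1}+\tfrac\mu2(\hat p_i\hat q_i+\hat q_i\hat p_i)+\nu\hat p_i+V(\hat q_i)\Big)\tag{5}$$

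is Hermitian and triangular. Its coupling is that of the bosonic Kitaev chain [12]. The factor $-\mathrm i$ acquired by $\epsilon$ and $\nu$ does not affect Table II. Hence **all five types occur for Hermitian chains**. For example, $V=\hat q^3$ and $\mu=0$, with the parameters of Eq. (4), give Type C₃⁻.

These Hamiltonians are necessarily unbounded below. Indeed, if a triangular $H$ is Hermitian, reality of the top-degree part of $g$ makes $z$ a multiple of a quadrature, up to a shift. Then $H$ has degree exactly one in the conjugate quadrature. Thus **a Hermitian chain (1) with $n\ge3$ that is bounded below has no nontrivial charge**.

### C. New models of longer range

Take $g=(b^\dagger)^3$ and symmetric hopping with amplitude $1$ at distance $R\ge4$ and amplitude $\alpha\ne0$ at all shorter distances. This model is in family D. It has exactly one nontrivial charge, which is $(2R+1)$-local.

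With the same $g$, the dispersion $\epsilon=x^3-x^{-3}+p(x^2-x^{-1})+q(x-x^{-2})$ gives charges at $k=7,10,13,\dots$ for all $p$ and $q$.

## III. Proof part 1: General treatment

### A. Main idea of the proof

We arrange the second derivatives of $Q$ into a difference operator $L$ and solve its equation downward in range. Step 1 fixes the leading coefficients of $L$. Step 2 extracts a condition on $H$ alone.

### B. Symbols and useful relations

We identify operators with their Weyl symbols, and products below are products of symbols. The commutator is the Moyal bracket,

$$[O,O']=\{O,O'\}+\cdots,\qquad \{O,O'\}=\sum_i(\partial_{w_i}O\,\partial_{z_i}O'-\partial_{z_i}O\,\partial_{w_i}O').\tag{6}$$

Each omitted term differentiates both factors at least three times, at the same sites. Partial derivatives are derivations of this bracket.

In a general canonical pair, the quadratic part of $H$ is that of Eq. (2) plus $\frac12\sum_{i,r}\gamma_rw_iw_{i+r}$, with $\gamma_{-r}=\gamma_r$. Put $\gamma(x)=\sum_r\gamma_rx^r$, $\xi=(z,w)^T$ and $D=[H,\cdot\,]$. Then

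$$D\xi_i=\sum_{r\ne0}A_r\xi_{i+r}+F(\xi_i),\qquad A_r=\begin{pmatrix}t_r&\gamma_r\\-d_r&-t_{-r}\end{pmatrix},\qquad F=\begin{pmatrix}\partial_wg\\-\partial_zg\end{pmatrix}.\tag{7}$$

The matrix $A=A_R$ is invertible. Write $\partial F/\partial\xi=A_0+G$, where $G\ne0$ is traceless and has no constant term. With $T$ the shift, define

$$M_0=\sum_rA_rT^r,\qquad M=M_0+G,\qquad L=\sum_rL_rT^r,\qquad L_r(i)=\frac{\partial[Q,\xi_i]}{\partial\xi_{i+r}}.$$

A $k$-local $Q$ with $k\ge2$ gives an $L$ of order $k-1$. For $Q=H$ we have $L=M$.

For a translation-covariant local matrix $X(i)$, put

$$\Delta X(i)=AX(i+R)-X(i)A,\qquad \Pi X=\sum_{l\in\mathbb Z}A^lX(lR)A^{-l},$$

where the sum is formal and taken modulo constants. We use three facts.

1. We have $\Pi\Delta X=0$, by telescoping.
2. If $\Delta X$ is constant, so is $X$. This follows by looking at the leftmost site on which $X(i)$ depends.
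3. If $G$ commutes with a nonscalar constant matrix, then in a suitable pair $g$ is a polynomial in $z$ plus terms of degree at most two. In that case $G$ is a scalar function times $E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

For the third fact, the traceless commutant of a nonscalar matrix is a line. Hence $\partial_a\partial_b\partial_cg=S_{ab}\phi_c$ with a constant symmetric $S$. Symmetry in $b,c$ forces $S$ to have rank one, and the claim follows.

Let $\mathcal K$ be the space of constant matrices $X$ with $XG=GX=0$. It equals $\mathbb CE$ in the situation of fact 3, and is zero otherwise.

### C. Analysis of Step 1

**Lemma 1.** *For a charge $Q$ and $s\ge1$, the coefficient of $T^s$ satisfies*

$$DL_s=[M,L]_s+C_s.\tag{8}$$

*Each term of $C_s(i)$ is a derivative of $L_s(i)$ of order at least two times a derivative of $g$ of order at least four. Both are taken at site $i$, or both at site $i+s$.*

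*Proof.* Put $\eta_i=[Q,\xi_i]$. The Jacobi identity gives $D\eta_i=\sum_{r\ne0}A_r\eta_{i+r}+[Q,F(\xi_i)]$. Differentiate with respect to $\xi_{i+s}$. The left side becomes $DL_s(i)+[\partial_{i+s}H,\eta_i]$, and the Poisson part of the last bracket is $(LM)_s(i)$. The Poisson part of the right side is $(ML)_s(i)$. The remaining Moyal terms form $C_s$. ∎

In particular, $C_s=0$ whenever $L_s$ is constant.

**Lemma 2 (Step 1 analysis).** *Let $L$ be any difference operator of finite order, and let $s\ge1$. Suppose $L_r\in\mathcal K$ and $DL_r=[M,L]_r$ for all $r>s$. Then $L_r$ is constant for $r>s-R$. If also $DL_s=[M,L]_s$, then $L_s\in\mathcal K$ when $R\nmid s$, and $L_s\in\mathbb CA^m+\mathcal K$ when $s=mR$.*

*Proof.* Proceeding downward, the equation at order $r>s$ says that $\Delta L_{r-R}$ is constant. Fact 2 gives the first claim. The equation at order $s$ then reads

$$\Delta L_{s-R}(i)+G_iL_s-L_sG_{i+s}=\text{const}.\tag{9}$$

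Apply $\Pi$. If $R\nmid s$, the two terms containing $G$ lie on different sublattices, so $L_s\in\mathcal K$. If $s=mR$, we obtain $GL_s=A^{-m}L_sGA^m$. The top coefficient of $L$ always commutes with $A$, and there are two cases.

Suppose $L_r=0$ for all $r>s$. Then $X=A^{-m}L_s$ commutes with both $A$ and $G$. Either $X$ is scalar, or fact 3 applies and $X,A\in\mathbb C+\mathbb CE$. Both alternatives give the claim.

Otherwise the top coefficient is a nonzero multiple of $E$, so $A\in\mathbb C+\mathbb CE$. The relation becomes $EL_s=(1-\theta E)L_sE$ for some number $\theta$. Multiplying on the right by $E$ gives $EL_sE=0$. Hence $L_s$ commutes with $E$, as required. ∎

### D. Analysis of Step 2

**Lemma 3 (Step 2 analysis).** *If $\mathcal N(H)>0$, then $H$ is triangular. Moreover, $\epsilon$ is odd, or $H$ is in family Q, or $n=3$.*

*Proof.* Apply Lemma 2 repeatedly to a nontrivial charge. There are two outcomes.

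*Case 1: $L_r\in\mathcal K$ for all $r>R$.* Then $\mathcal K=\mathbb CE$. Subtract a multiple of $H$ and continue down to $r=1$. The charge becomes a quadratic form in the $z_i$ plus on-site terms. Thus $L=\beta(T)E$ plus a term of order zero, where $\beta$ has order greater than $R$.

Equation (8) for $s>R$ shows that $\beta(T)[M_0,E]$ has order at most $R$. The entries of $[M_0,E]$ are $0$, $\pm\gamma(T)$ and $-\epsilon(T)-\epsilon(T^{-1})$. They are symmetric in $T\leftrightarrow T^{-1}$, so any nonzero entry has nonnegative order. All entries must therefore vanish. Hence $H$ is triangular and $\epsilon$ is odd.

*Case 2: after rescaling, $L_{mR}\in A^m+\mathcal K$ for some $m\ge2$, and the higher coefficients lie in $\mathcal K$.* Put $s_0=(m-1)R$ and $L'=L-M^m$. The coefficients of $M^m$ above order $s_0$ are constant, and

$$(M^m)_{s_0}(i)=\sum_{l=0}^{m-1}A^lG_{i+lR}A^{m-1-l}+\text{const}.$$

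Lemma 2 applies to $L'$ at the orders above $s_0$. It shows that $L'_r$ is constant for $r>s_0-R$. Applying $\Pi$ to Eq. (8) at $s=s_0$ now gives

$$\sum_lA^l\,(DG_{lR})\,A^{-l}=\sum_l\Phi_l(\xi_{lR})\quad\text{modulo constants}.\tag{10}$$

Each entry of $\Phi_l$ is a linear combination of entries of $G$, plus a term of degree at most $2n-8$ coming from $C_{s_0}$.

We have $DG_0=\sum_{r\ne0}\partial G(\xi_0)\cdot A_r\xi_r+[g,G](\xi_0)$. A monomial on sites $0$ and $R$ of degree at least two in $\xi_0$ can occur in Eq. (10) only through $l=0$. Since $A$ is invertible, $\partial G$ has degree at most one. Hence $n\le4$.

The terms on site $0$ alone now show that $\{g,G\}$ has degree at most $n-2$. Write $g^{(l)}$ for the part of $g$ of degree $l$. Then $g^{(n)}$ Poisson-commutes with all its second derivatives.

- For $n=3$, one of these is a nonzero linear form, which we take as $z$. Thus $g^{(3)}\propto z^3$.
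- For $n=4$, one of these can be brought to a multiple of $z^2$ or $zw$. Thus $g^{(4)}\propto z^4$ or $z^2w^2$, and the latter fails because $\{z^2w^2,z^2\}\neq0$. A monomial $z^aw^b$ of $g^{(3)}$ contributes $4V_4b\,[6-a(a-1)]z^{a+1}w^{b-1}$ to the cubic part of $\{g,\partial_z^2g\}$. This part must vanish, so $g^{(3)}\propto z^3$.

Put $E_l=A^lEA^{-l}$, and recall that $Dz_i=\sum_r(t_rz_{i+r}+\gamma_rw_{i+r})+\nu$.

For $n=4$, shift $z$ so that $V_3=0$. Then $G\propto z^2E$, and Eq. (10) says that $\sum_lE_l\,z_{lR}Dz_{lR}$ contains only the monomials $z_{lR}^2$. The coefficient of $z_0w_r$ gives $\gamma_r=0$. Consequently $E_l=(-t_{-R}/t_R)^lE$. The coefficients of $z_0z_r$ with $0<|r|<R$, of $z_0z_R$, and of $z_0$ give $t_r=0$, $t_R^2=t_{-R}^2$ and $\nu=0$, respectively. This is family Q.

For $n=3$ we have $G\propto zE$, and the coefficient of $w_0$ gives $\gamma_R(E_1+E_{-1})+\gamma_0E=0$. Its $(1,2)$ entry is $-2\gamma_R^3/\det A$, so $\gamma_R=\gamma_0=0$. This finishes the proof for $R=1$. Appendix A shows that the intermediate $\gamma_r$ vanish when $R\ge2$. ∎

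## IV. Proof part 2: Complete analysis of triangular models

Represent $\sum_iz_{i+r_1}\cdots z_{i+r_l}$ by the symmetrization of $x_1^{r_1}\cdots x_l^{r_l}$ on the torus $x_1\cdots x_l=1$. This identifies translation-invariant forms of degree $l$ with symmetric Laurent polynomials on the torus. For a Laurent polynomial $f(x)=\sum f_rx^r$, put

$$f^{[l]}=\sum_{i=1}^lf(x_i),\qquad \deg f=\max\{|r|:f_r\ne0\},\qquad \mathcal F_l=\{f:\ \epsilon^{[l]}\text{ divides }f^{[l]}\}.$$

Write $H=X+U$, where $U$ is the part independent of $w$. Its homogeneous components are $U_2=d/2$ and $U_l=V_l$ for $l\ne2$.

The derivation $\{X,\cdot\,\}$ has a part proportional to $\nu$ that lowers the degree. Its other part multiplies by a sum, in which each $z$ variable contributes $\epsilon(x_i)$ and each $w$ variable contributes $-\epsilon(1/x_i)$.

With three or more variables this multiplier is nonzero. It also has a zero when one variable is fixed at a generic value, provided all the others are $z$ variables. Indeed, as two of the others vary with fixed product, both extreme powers $\pm R$ occur.

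**Lemma 4.** *The charges of a triangular $H$ are exactly the operators*

$$Q=\sum_iw_i\Big(\sum_rf_rz_{i+r}+\nu'\Big)+W(z)\tag{11}$$

*with $W_l=0$ for $l>n$ and*

$$\epsilon(1)\nu'=f(1)\nu,\qquad \epsilon^{[l]}W_l+(l+1)\nu\,W_{l+1}|=f^{[l]}U_l+(l+1)\nu'\,U_{l+1}|\quad(0\le l\le n).\tag{12}$$

*The bar sets the last variable to $1$. In particular $f\in\mathcal F_n$. If $\epsilon$ is not odd, $f$ determines $Q$ up to on-site terms.*

*Proof.* Let $Q^{(a)}$ be the part of $Q$ of degree $a$ in $w$. The bracket with $X$ preserves $a$, while the bracket with $U$ lowers it. So the highest nonzero $Q^{(a)}$ commutes with $X$. Its top-degree part is killed by the multiplier, and hence has total degree at most two.

Suppose $a=2$, and let $\beta\ne0$ be the symbol of $Q^{(2)}$. Then $\{X,Q^{(1)}\}=-\{U,Q^{(2)}\}$, which forces $Q^{(1)}$ to have degree at most $n$. In degree $n$, the multiplier must divide $\beta(x)$, where $x$ is the single $w$ variable. This is impossible, because the multiplier has a zero for generic $x$.

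Thus $Q$ has the form (11). Its commutator with $H$ has no Moyal corrections, and comparing degrees gives Eq. (12) and $W_l=0$ for $l>n$.

Finally, suppose $f=0$. Then $W_n=0$, $\epsilon(1)\nu'=0$ and $\epsilon^{[n-1]}W_{n-1}=n\nu'V_n$. Evaluating at $(1,\dots,1)$ gives $\nu'=0$. The top component of $W$ then satisfies $\epsilon^{[l]}W_l=0$, so $l\le1$ unless $\epsilon$ is odd. ∎

If $\epsilon$ is odd, then $\sum_i(z_iz_{i+r}-z_i^2)$ is a charge for every $r$. This settles the odd case of the Main Theorem.

**Lemma 5.** *If $\epsilon(x)=\tilde\epsilon(x^\sigma)$ and $n\ge3$, then $\mathcal F_n(\epsilon)=\{\tilde f(x^\sigma):\tilde f\in\mathcal F_n(\tilde\epsilon)\}$.*

*Proof.* Multiply the $x_i$ by $\sigma$th roots of unity with product one. This group fixes $\epsilon^{[n]}$. The terms of $f(x_1)$ with exponents in a given nonzero class modulo $\sigma$ form an isotypic component of $f^{[n]}$. That component must be divisible by $\epsilon^{[n]}$, which has a zero for generic $x_1$, so it vanishes. The remaining quotient is invariant, and hence is a Laurent polynomial in the $x_i^\sigma$. ∎

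## V. Proof part 3: Model-specific treatments

Below, $e_1,e_2,\dots$ denote the elementary symmetric polynomials.

### A. Models of degree 4

By Lemma 5 and the substitution $x\mapsto\mathrm ix$, family Q reduces to $\epsilon=x+x^{-1}+\mu$. This case is contained in Refs. [6,7]. We include a short proof.

**Lemma 6.** *If $\mu=0$, then $\mathcal F_4$ is spanned by $x^j-(-x)^{-j}$ with $j\ge1$. Otherwise it is spanned by $\epsilon$ and $x^2-x^{-2}+4\mu(x-x^{-1})$.*

*Proof.* Since $\epsilon^{[4]}=e_1+e_3+4\mu$, divisibility means vanishing on this plane. A dense part of the plane is parametrized by

$$x_1+x_2=S,\quad x_1x_2=-1/\omega,\quad x_3+x_4=\omega(S+\theta),\quad \theta=4\mu/(1-\omega).$$

Put $\tau_j(S)=x_1^j+x_2^j=S^j+O(S^{j-2})$ and $\hat f_j=(-1)^jf_{-j}$. Then

$$f^{[4]}=4f_0+\sum_{j\ge1}\big[(f_j+\hat f_j\omega^j)\tau_j(S)+(f_j\omega^j+\hat f_j)\tau_j(S+\theta)\big].$$

This proves the claim for $\mu=0$. In general, for $j=\deg f\ge2$, the two highest powers of $S$ give $\hat f_j=-f_j$ and

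$$(f_{j-1}+\hat f_{j-1})(1+\omega^{j-1})=4\mu jf_j(1+\omega+\dots+\omega^{j-1}).$$

If $\mu\ne0$, this forces $j=2$. The stated element has $f^{[4]}=(e_1-e_3)\epsilon^{[4]}$. ∎

### B. Models of degree 3

By Lemma 5, we may assume that the exponents in $\epsilon$ have greatest common divisor one. Choose $\rho$ with $\rho^R=-t_R/t_{-R}$, and put $y=x/\rho$ and $c=\rho^{-3}$. After rescaling, and keeping the name $\epsilon$,

$$\epsilon(y)=y^R+\sum_{0<l<R}(p_ly^l-p_l'y^{l-R})+\mu-c^Ry^{-R},\qquad y_1y_2y_3=c.\tag{13}$$

Set $(y_1,y_2,y_3)=(1/u,\,y,\,cv)$, so that $y=u/v$. The curve $\epsilon^{[3]}=0$ becomes

$$Z\,\mathsf b(v)-\mathsf a(u)=u^R\epsilon(y),\qquad Z=y^R,\quad \mathsf a=u^R\epsilon(1/u),\quad \mathsf b=-v^R\epsilon(cv).\tag{14}$$

Since $\mathsf a(0)=\mathsf b(0)=1$, there are $R$ analytic branches $y=\zeta+O(u)$, one for each root of $\zeta^R=1$.

We say that $\epsilon(y)$ is *separated to order $s$* if $\epsilon(y)=S_1(u)+S_2(v)+O(u^s)$ on all branches. The power series $S_1,S_2$ must be the same on every branch.

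**Lemma 7.**

*(a) Every nonzero $f\in\mathcal F_3$ has degree $mR$ for some $m\ge1$, called its level. It is unique up to scale and lower levels.*

*(b) Level $m$ occurs if and only if $\epsilon(y)$ is separated to order $(m-1)R$.*

*(c) Suppose $\epsilon(y)=S_1(u)+S_2(v)+u^s\phi(\zeta)+O(u^{s+1})$. Then it is separated to order $s+1$ if and only if $\phi\in\operatorname{span}\{1,\zeta^{-s}\}$.*

*Proof.* As a polynomial in $(e_1,e_2)$, $\epsilon^{[3]}$ has degree $R$ and leading form $e_1^R-e_2^R$. Its projective curve meets the line at infinity transversally, at the $R$ branches above. The curve is therefore reduced. Its affine part is connected, because any two components meet, and they cannot meet at infinity.

A polynomial bounded on all branches is thus constant on the curve. It follows that $f$ lies in $\mathcal F_3$, after adjusting $f_0$, exactly when $f(1/u)+f(cv)$ is bounded on all branches.

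Next, a combination $\alpha u^s+\beta v^s\neq0$ cancels at leading order on every branch only if $R\mid s$ and $\alpha=-\beta$. Applied to the top terms of $f$, this proves (a).

For (b), take a monic $f$ of level $m$, and define

$$\Lambda_1=f(1/u)^{1/m}=u^{-R}+\cdots,\qquad \Lambda_2=(-f(cv))^{1/m}=v^{-R}+\cdots.$$

Then $\Lambda_1-\Lambda_2=O(u^{(m-1)R})$. Set $S_1=\Lambda_1-\epsilon(1/u)$ and $S_2=-\Lambda_2-\epsilon(cv)$. Their sum equals $\epsilon(y)$ to this order. Their poles have order less than $R$, so the cancellation rule shows that they have no poles.

Conversely, given $S_1,S_2$, the same formulas define $\Lambda_1,\Lambda_2$ with $\Lambda_1^m-\Lambda_2^m$ bounded. The polar parts of these two powers define $f$.

In (c), sufficiency is clear. For necessity, take the difference of the two separations. If it starts at an order below $s$, its leading terms are a multiple of $u^{lR}-v^{lR}$. Subtract that multiple of $\Lambda_1^{-l}-\Lambda_2^{-l}$, formed from the given $S_1,S_2$, which is $O(u^{s+R})$. After finitely many steps the difference starts at order $s$, and the claim follows. ∎

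The same argument shows that every level occurs if $\Lambda_1(u)=\Lambda_2(v)$ holds exactly on all branches, for some Laurent series with poles of order $R$.

**Lemma 8.** *The dimension of $\mathcal F_3$ is one outside families A–D. In these families it is infinite if the last column of Table I holds, and two otherwise.*

*Proof.* For $R=1$ there is a single branch, so separation is automatic. This is family A. Let $R\ge2$, and suppose that level 2 occurs.

Order zero in Lemma 7(c) gives $p_l'=p_l$. With $\pi(y)=\sum_{0<l<R}p_ly^l$, we then have

$$\delta:=\epsilon(y)-(\mu+1-c^R)=(1-Z^{-1})(Z+c^R+\pi(y)).\tag{15}$$

Let $j$ be the least index with $(p_j,p_{R-j})\ne(0,0)$. Equation (14) gives $Z-1=p_{R-j}u^j-c^{j-R}p_jv^j+O(u^{j+1})$. The condition at order $j$ is therefore

$$p_{R-j}\,p_{l-j}=c^{j-R}p_j\,p_l\qquad(l\not\equiv0,j\bmod R),\tag{16}$$

with indices read modulo $R$. If $p_j$ or $p_{R-j}$ vanishes, only one $p_l$ is nonzero, and we obtain family B.

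Otherwise, along each orbit of $l\mapsto l+j$, omitting $0$, the $p_l$ are all zero or all nonzero. Minimality of $j$ forces $j\mid R$ and makes every orbit not containing $j$ vanish. Coprimality then gives $j=1$. For $R=2$ this is again family B. For $R\ge3$ we obtain

$$p_l=p_*\lambda^l,\qquad \lambda^{R-3}c^{R-1}=1.\tag{17}$$

For $R=3$, this is family C.

Appendix B shows that for $R\ge4$ level 2 reduces Eq. (17) to family D. It also shows that level 2 occurs throughout B–D, and that level 3 requires the last column of Table I. By Lemma 7(b), failure of level 3 excludes all higher levels. Appendix C shows that the last column implies every level. ∎

### C. Counting the charges

Suppose $\epsilon$ is not odd, and $n=3$ or $H$ is in family Q. Call $f\in\mathcal F_n$ *admissible* if Eq. (12) is solvable. By Lemmas 4, 6 and 7(a), $\mathcal N(H)$ is the dimension of the admissible space minus one.

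In family Q, shift $z$ so that $V_3=\nu=0$, and take $\nu'=W_3=0$. It remains to solve

$$\epsilon^{[2]}W_2=f^{[2]}d/2,\qquad \epsilon(1)W_1=f(1)V_1.$$

- For the minus sign, $\mu\neq0$, so $\epsilon^{[2]}$ and $\epsilon(1)$ are nonzero constants.
- For the plus sign with $\mu\ne0$, the extra element of Lemma 6 has $f^{[2]}=f(1)=0$.
- For the plus sign with $\mu=0$, we have $\epsilon(1)\neq0$, and each $f^{[2]}$ is divisible by $x^R+x^{-R}$.

Hence all of $\mathcal F_4$ is admissible.

For $n=3$, take $\nu'=W_1=0$. The equation for $W_2$ imposes at most $R$ linear conditions on $f$, because $\epsilon^{[2]}$ is a nonzero polynomial of degree at most $R$ in $x+x^{-1}$. The other equations impose at most two more. So the admissible space has finite codimension in $\mathcal F_3$. It is all of $\mathcal F_3$ if $V=V_3z^3$ and $d=\nu=0$.

Together with Lemmas 3, 6 and 8, this proves statements (i)–(iii).

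### D. Nearest-neighbor models

Let $R=1$ and let $\epsilon$ not be odd. We first check that a charge with $\deg f\ge2$ is $(\deg f+1)$-local.

The maximum of $r_i-r_j$ over the monomials of a symbol is additive under multiplication. So $W_n$ spans at most $\deg f$ sites. Equation (12) also gives $\deg W_2\le\deg f$. When $t_+=-t_-$, this last bound uses the cancellation of the top terms of $f^{[2]}$, which follows from Lemmas 6 and 7.

The rows of Table II with $n\ge4$ now follow from Lemma 3 and Sec. V C. It remains to treat $n=3$, where $\mathcal F_3$ contains every level.

If $t_+=-t_-$, then $\epsilon^{[2]}=2\mu$ and $\epsilon(1)=\mu$ are nonzero constants. After shifting $z$ to remove $\nu$, every $f\in\mathcal F_3$ is admissible.

Let $t_+\ne-t_-$. With $\chi=x+x^{-1}$,

$$\epsilon^{[2]}=(t_++t_-)(\chi-\chi_0),\qquad \chi_0=-\frac{2\mu}{t_++t_-}.$$

Shift $z$ so that $d(x_0)=0$, which replaces $\nu$ by $\tilde\nu$. Now $d$ is a multiple of $\epsilon^{[2]}$, and we remove it by adding a multiple of $z$ to $w$.

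Let $\Omega(\chi)$ be the restriction of $f^{[3]}/\epsilon^{[3]}$ to $(x,1/x,1)$. Then $f(1)=\epsilon(1)\Omega(2)$. If $\tilde\nu=0$, Eq. (12) is solved by $\nu'=W_2=0$ and $W_1=V_1\Omega(2)$, so the model has Type C.

If $\tilde\nu\ne0$, the equations for $l=2$ and $l=0$ give

$$\nu'=\tilde\nu\,\Omega(\chi_0),\qquad W_2=-\frac{3\tilde\nu V_3}{t_++t_-}\,\frac{\Omega(\chi)-\Omega(\chi_0)}{\chi-\chi_0},\qquad W_1=V_1\Omega(\chi_0).$$

The two remaining equations are together equivalent to the single linear condition

$$\ell(f):=\frac{\Omega(\chi)-\Omega(\chi_0)}{\chi-\chi_0}\bigg|_{\chi=2}=0.\tag{18}$$

Consequently, the first level on which $\ell\ne0$ is missing. Every other level occurs, since a higher one can be corrected by a multiple of the missing one.

We have $\epsilon^{[3]}=t_+e_1+t_-e_2+3\mu$. On the triples $(x,1/x,1)$, $e_1=e_2=\chi+1$. Level 2 is represented by

$$f=t_+^2x^2-t_-^2x^{-2}+(3\mu t_+-2t_-^2)x+(2t_+^2-3\mu t_-)x^{-1},$$

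whose quotient is $t_+e_1-t_-e_2$. Thus $\ell(f)=t_+-t_-$, and unequal amplitudes give Type C₃⁻.

For equal amplitudes, normalize $t_\pm=1$. Level 3 has the quotient

$$e_1^2-e_1e_2+e_2^2+\tfrac32(\mu-2)(e_1+e_2).$$

Indeed, its product with $\epsilon^{[3]}$ differs from $\sum_i(x_i^3+x_i^{-3})=e_1^3+e_2^3-6e_1e_2+6$ only by multiples of $e_1^2,e_2^2,e_1,e_2,1$. These are all of the form $f^{[3]}$ with $\deg f\le2$. We find $\ell=2(\mu-1)$, so $\mu\ne1$ gives Type C₄⁻.

If $\mu=1$, then $\chi_0=-1$ and $x_0^3=1$. The triples $(x_0,x_0,x_0)^{\pm1}$ lie on $\epsilon^{[3]}=0$, so $f(x_0^{\pm1})=0$. Hence $\Omega(\chi_0)=f(1)/\epsilon(1)=\Omega(2)$ for every $f$, and the model has Type C. This completes the proof of the Main Theorem. ∎

## VI. Discussion

In this class, one nontrivial charge does not imply an infinite hierarchy, but two independent ones do. For nearest neighbors, the 3-local test can fail in either direction, even for Hermitian Hamiltonians. A 5-local charge is equivalent to the existence of all higher ones. The generalized test conjectured in Ref. [6] therefore holds for every nondegenerate nearest-neighbor chain (1).

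The triangular form also bears on the question of exact solutions raised there. On a finite ring, suppose that $\nu=0$ and that no $\epsilon^{[l]}$ with $1\le l\le n$ vanishes at the allowed momenta. For a given ring, the second condition excludes only finitely many values of $\mu$. Then $S=\sum_lU_l/\epsilon^{[l]}$ is a polynomial in the $z_i$, and $H=e^{-S}Xe^S$ as an algebraic identity, with $X$ quadratic. The types record which of the transformed mode occupations combine into local operators.

Our result concerns translation-invariant charges with polynomial densities. It does not extend the staggered classification of Ref. [6]. The nondegeneracy assumption cannot simply be dropped, since the unidirectional Bose–Hubbard chain is integrable [13] and is not triangular. We also do not address chains with nonquadratic couplings between sites.

## Appendix A: Absence of anomalous terms (end of the proof of Lemma 3)

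Here $n=3$, so $C_s=0$. We also have $G=-6V_3zE$ and $\gamma_0=\gamma_R=0$. For $s>s_0-R$, the coefficient $L_s=(M^m)_s+\text{const}$ is affine in $z$ and independent of $w$.

Encode a linear expression $\sum_jX_jw_{i+j}$ by $\sum_jX_jy^j$, and likewise for $z$. Let $X(y,T)$ encode the monomials of $L$ that consist of a single $w$. It has order at most $s_0-R$ in $T$. These monomials in Eq. (8) give

$$M_0(yT)X-XM_0(T)=-6V_3\gamma(y)\sum_{l=0}^{m-1}M_0(yT)^lEM_0(T)^{m-1-l}+O(T^{s_0-R}).$$

By telescoping, each summand differs from $EM_0(T)^{m-1}$ by $M_0(yT)X'-X'M_0(T)$, with $X'$ of order at most $s_0-R$. Absorb these terms into $X$, multiply on the right by $M_0(T)^{1-m}$ expanded in $T^{-1}$, and rescale. We obtain

$$M_0(yT)\tilde X-\tilde XM_0(T)=\gamma(y)E+O(T^{-R}),\qquad \tilde X=\sum_{j\ge0}X_j(y)T^{-R-j},\tag{A1}$$

where the $X_j$ have Laurent polynomial entries.

The map $X\mapsto y^RAX-XA$ is injective on matrices of rational functions, and it sends $E$ to $-(t_{-R}y^R+t_R)E$. Order zero therefore gives $X_0=\psi E$ and $\gamma=-(t_{-R}y^R+t_R)\psi$.

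Suppose $\gamma\ne0$. Let $j\ge1$ be least with $B=A_{R-j}\notin\mathbb CE$. Then $j<R$, and $\gamma$ has at most $2(R-j)$ nonzero roots, counted with multiplicity. Since $E^2=0$, Eq. (A1) gives $X_1=\dots=X_{j-1}=0$ and

$$y^RAX_j-X_jA=-\psi\,(y^{R-j}BE-EB).$$

If $B_{12}\ne0$, the $(1,2)$ entry gives $(X_j)_{12}=0$. The $(1,1)$ entry then shows that $y^R-1$ divides $\psi$. So $\gamma$ has at least $2R$ roots, a contradiction.

If $B_{12}=0$, then $X_j$ is a multiple of $E$, and $t_{-R}y^R+t_R$ divides $\psi\,(B_{22}y^{R-j}-B_{11})$. The last factor is nonzero. It shares at most $j$ roots with the divisor, because common roots have a fixed value of $y^j$. So $\gamma$ has at least $2R-j$ roots, again a contradiction. Hence $\gamma=0$. ∎

## Appendix B: Levels 2 and 3 (part of the proof of Lemma 8)

We write $\sim$ for equality on the branches modulo series $S_1(u)+S_2(v)$. Put $K=3\mu+1-c^R$. By Lemma 7, level 2 tests the orders below $R$, and level 3 tests the orders below $2R$.

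### 1. Family B

The inversion $y\mapsto1/y$ exchanges $j$ and $R-j$ and preserves the conditions in Table I. So let $j\le R/2$. Put $\phi=pu^j$ and $\theta=pc^{-j}v^{R-j}$. Equation (14) becomes

$$Z(1+\theta)-(1+\phi)=u^RY,\qquad Y=K+\delta-\phi+c^R\theta+O(u^R).$$

We have $\delta=(Z-1)(1+py^{-j})+c^R(1-Z^{-1})$. Since $y^{-j}\phi$ depends only on $v$, and $y^{-j}Z\theta$ only on $u$,

$$\delta\sim\frac{\phi}{1+\theta}-\frac{c^R\theta}{1+\phi}+Y\Big(\frac{u^R}{1+\theta}+\frac{c^Rv^R}{1+\phi}+py^{-j}u^R\Big).\tag{B1}$$

No mixed term has order below $R$, so level 2 occurs. At order $R$, the obstruction is

$$p^2c^{-j}(c^R-1)\zeta^j+pK\zeta^{-j}.$$

For $R=2$, it vanishes exactly when $3\mu=(c^2-1)(1-p/c)$. For $R\ge3$, it requires $c^R=1$ and $\mu=0$.

In the latter case, $Y=pu^j+p^2v^j+O(u^{j+1})$. Modulo $1$ and $\zeta^{-j}$, the coefficient at order $R+j$ is $p^3(\zeta^{-2j}-c^{-j}\zeta^j)$. It vanishes only for $R=3$ and $c=1$.

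### 2. Family C

Here $\delta=((1+c)p-q^2)u+(p^2-(1+c)q)v+O(u^2)$. The equation of the curve therefore says that

$$P=u^{-3}-v^{-3}+pu^{-2}-qv^{-2}+qu^{-1}-cpv^{-1}+K+(cp-q^2)u+(p^2-q)v$$

is $O(u^2)$ on the branches. Put

$$\Gamma=u^3+pu^2v+quv^2+cv^3-uv(qu^2+pquv+cpv^2)+u^2v^2\big((q^2-cp)u+c(p^2-q)v\big).$$

Then $\delta=\delta+P\Gamma+O(u^5)$ on the branches. Expanding the right side with $y=u/v$ and $c^2=1$ gives

$$\delta\sim\big(Kp+(c-1)q^2\big)u^2v+\big(Kq+(1-c)p^2\big)uv^2-Kpq\,u^2v^2+\kappa u^3v+\kappa'uv^3+O(u^5),$$

for some constants $\kappa,\kappa'$. Thus level 2 occurs. The terms with $\kappa,\kappa'$ satisfy Lemma 7(c), so level 3 requires the first three coefficients to vanish. As $pq\ne0$, this means $K=0$ and $c=1$, and hence $\mu=0$.

### 3. Family D

Start from Eq. (17) with $R\ge4$. Define

$$\alpha=p_*\lambda^R,\qquad\beta=p_*c^{-R},\qquad\hat u=u/\lambda,\qquad\hat v=\lambda cv,$$

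$$\ell_1=1+(\alpha-1)\hat u,\qquad\ell_2=1+(\beta-1)\hat v.$$

Up to order $R$, the polynomials $\mathsf a$ and $\mathsf b$ agree with $\ell_1/(1-\hat u)$ and $\ell_2/(1-\hat v)$. So the equation

$$Z\frac{\ell_2}{1-\hat v}-\frac{\ell_1}{1-\hat u}=u^RY$$

defines a function $Y$ analytic on each branch. Equation (17) gives $\lambda y=\alpha\hat u/(\beta\hat v)$. Summing the geometric series yields

$$(\alpha\hat u-\beta\hat v)\pi(y)=\alpha\beta(\hat vZ-c^R\hat u).$$

Substitution into Eq. (15) gives

$$\begin{aligned}\delta\sim{}&\frac{\ell_1(1-\hat v)+\alpha\beta\hat v}{(1-\hat u)\ell_2}-c^R\,\frac{\ell_2(1-\hat u)+\alpha\beta\hat u}{(1-\hat v)\ell_1}\\&+\frac{(\beta-\alpha)\hat u\hat v\,\pi(y)}{(1-\hat v)\ell_1}+u^RY\big(1+c^R+\pi(\zeta)+O(u)\big).\end{aligned}\tag{B2}$$

At order two, after dividing by $v^2$, only the third fraction contributes the character $\zeta^3$. Level 2 therefore forces $\alpha=\beta$. Together with Eq. (17), this means

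$$\lambda^3c=1,\qquad \lambda^R=c^R=e=\pm1.$$

In the variable $\lambda y$, the dispersion $e\,\epsilon$ is that of family D.

When $\alpha=\beta$, the first fraction in Eq. (B2) equals $\alpha/(1-\hat u)-(\alpha-1)(1-\hat v)/\ell_2$. The second splits in the same way. So only the last term remains, and level 2 occurs.

Expanding Eq. (14) gives

$$Y=3\mu+(1-e)(1+\alpha)+\alpha^2(\hat v-e\hat u)+O(u^2).$$

Order $R$ forces the constant term to vanish. For $e=1$ this means $\mu=0$. For $e=-1$, the term of order $R+1$ is a nonzero multiple of $v^{R+1}(1+\lambda\zeta)\pi(\zeta)$. It contains $\zeta^2$ with coefficient $2p_*\lambda^2\ne0$, so level 3 fails.

## Appendix C: The infinite hierarchies (end of the proof of Lemma 8)

In each case we construct an exact relation $\Lambda_1(u)=\Lambda_2(v)$ with poles of order $R$.

### 1. Range two

Put $\beta=1+p/(2c)$, $X=e_1+c\beta$ and $Y=e_2+\beta$. Under the condition in Table I, the curve is the conic

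$$X^2-Y^2=\kappa,\qquad\kappa=(1-c^2)(1-\beta)(3+\beta).$$

We may assume $\kappa\ne0$. Indeed, having at least $m$ independent elements of degree at most $mR$ is a closed condition on the parameters, since divisibility is a homogeneous linear system for $f$ and the quotient.

The triples containing a given value $y$ form the line

$$Xy-Y=y^2+c\beta y-\beta-c/y.$$

Let $s$ be the value of $X+Y$ at one intersection with the conic, and $\tilde s$ the value of $X-Y$ at the other. The two values of $X+Y$ are the roots of

$$(y-1)s+(y+1)\kappa/s=2(y^2+c\beta y-\beta-c/y).$$

Their product gives $y=(s+\tilde s)/(s-\tilde s)$. Substituting this value of $y$,

$$(s\tilde s+\kappa)(s^2-\tilde s^2)=c_0s^3+c_1s^2\tilde s+c_2s\tilde s^2+c_3\tilde s^3,$$

where

$$c_0=(1-\beta)(1-c),\quad c_1=(3+\beta)(1+c),\quad c_2=(3+\beta)(1-c),\quad c_3=(1-\beta)(1+c).$$

Since $c_0c_1=c_2c_3=\kappa$, the relation separates:

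$$\frac{s^2(s-c_1)}{s+c_3}=\frac{\tilde s^2(\tilde s+c_2)}{\tilde s-c_0}.$$

Define $\Lambda$ by the left side on the branch $\zeta=1$, and by the right side on the branch $\zeta=-1$. It has a double pole. It takes equal values at points with the same $y_1$, and at points with the same $y_3$. Hence $\Lambda=\Lambda_1(u)=\Lambda_2(v)$.

### 2. Range three

We treat $c=1$ and $\mu=0$ with arbitrary $p,q$, which covers families B and C. For large $\Lambda$, the equation

$$h^3-ph-qh^{-1}+h^{-3}=\Lambda$$

has three large roots $h_1,h_2,h_3$ and three small roots $h_4,h_5,h_6$. Put $(y_1,y_2,y_3)=(h_1h_2,\,h_3h_6,\,h_4h_5)$, and let $s_i$ be the corresponding sums of two roots. Then

$$\prod_i(h^2-s_ih+y_i)=h^6-ph^4-\Lambda h^3-qh^2+1.$$

The coefficients of $h^0$, $h^5$ and $h$ give $y_1y_2y_3=1$ and $\sum s_i=\sum s_i/y_i=0$. Thus $s_1=\tau y_1(y_2-y_3)$, and cyclically, for some $\tau$. The coefficients of $h^4$ and $h^2$ then give

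$$e_1+p=\tau^2(e_2^2-3e_1),\qquad e_2+q=\tau^2(e_1^2-3e_2).$$

Eliminating $\tau$ yields

$$0=(e_1+p)(e_1^2-3e_2)-(e_2+q)(e_2^2-3e_1)=\epsilon^{[3]}.$$

The three choices of $h_6$ give all three branches.

The equation is invariant under $(h,\Lambda)\mapsto(-h,-\Lambda)$. Hence $y_1=h_3^2+\cdots$ is an even series in $h_3$, and $\Lambda^2$ is a Laurent series in $u=1/y_1$ with a triple pole. The same argument makes $\Lambda^2$ a Laurent series in $v=y_3$.

### 3. Family D

The following substitution is modeled on the fractional Lax operators of Bogoyavlensky-type lattices [14]. Put

$$t=1-\alpha,\qquad \xi(h)=\frac{h-1}{h-t},\qquad \Lambda(h)=h\,\xi(h)^{-R}.$$

If $\Lambda(h)=\Lambda(h')$ and $y=\xi(h)/\xi(h')$, then

$$y^R=\frac h{h'},\qquad y-1=\frac{\alpha(h-h')}{(h-t)(h'-1)}.$$

For $e=1$ and $\mu=0$, it follows that

$$\epsilon(y)=(y^R-1)\Big[1+y^{-R}+\alpha\frac{y^R-y}{y^R(y-1)}\Big]=\Big(h-\frac th\Big)-\Big(h'-\frac t{h'}\Big).$$

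The final expression also holds for $h=h'$, since $\epsilon(1)=0$.

For large $\Lambda$, there is one large root $h_0$, and there are $R$ roots $h_1,\dots,h_R$ near $1$. Write $\xi_i=\xi(h_i)$. The triples

$$(\xi_0/\xi_i,\ \xi_i/\xi_j,\ \xi_j/\xi_0)$$

satisfy $\epsilon^{[3]}=0$ by telescoping, and they cover all $R$ branches. The variable $u=\xi_i/\xi_0$ is a local coordinate at $h_i=1$, where $\Lambda$ has a pole of order $R$. The same holds for $v=\xi_j/\xi_0$. Hence $\Lambda=\Lambda_1(u)=\Lambda_1(v)$. ∎
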